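\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=3.5cm, bottom=3.5cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true, linkcolor=red, citecolor=blue, linktoc=page]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ps}{\mathcal{P}}
\renewcommand{\S}{\mathcal{S}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Dom}{\mathcal{D}_{\mathcal{I}}}
\newcommand{\Aeq}{\mathcal{A}^{\zeta}}
\newcommand{\Ain}{\mathcal{A}_{\Psi}}
\newcommand{\bmu}{\overline{\mu}}
\newcommand{\bla}{\overline{\lambda}}
\newcommand{\bze}{\overline{\zeta}}
\newcommand{\bS}{\overline{S}}
\newcommand{\bH}{\overline{H}}
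\newcommand{\bZ}{\overline{Z}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A\arabic{assumption}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{\bf Gibbs densities under infinitely many constraints:\\ a short proof of the optimality conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chaintron, Conforti and Reygner showed that a minimiser of relative entropy plus an interaction term, subject to infinitely many linear equalities and non-convex inequalities, is a Gibbs measure. We give a short proof of their theorem in its full generality. The multiplier of the inequality constraints is constructed first, by separating the origin from an open convex set in a space of continuous functions. What remains is a problem with equality constraints only, to which Csisz\'ar's classical argument applies. No approximation of the multipliers and no compactness of measures is needed, and several hypotheses of the original statement can be dropped.
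\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Suppose that the empirical measure of a large particle system obeys a large deviation principle with rate function $\I$, and that it is observed to lie in a set $A$. According to the \emph{Gibbs conditioning principle} \cite{Csi84,DZ}, the law of a typical particle should then be close to a minimiser of $\I$ on $A$. One would therefore like to compute these minimisers.

Chaintron, Conforti and Reygner \cite{CCR} do so for $\I(\mu) = H(\mu|\nu) + \F(\mu)$, under the constraints
\[ \forall s \in \S, \quad \int_E \zeta_s \, \d\mu = 0, \qquad\qquad \forall t \in \T, \quad \Psi_t(\mu) \leq 0. \]
Here $\S$ is any set, $\T$ is a compact metric space, and neither $\F$ nor $\Psi_t$ has to be convex. Their main theorem \cite[Section 2.3]{CCR} says that a minimiser $\bmu$ at which the constraints are qualified satisfies
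\begin{equation}\label{eq:intro}
\frac{\d\bmu}{\d\nu} \;\propto\; \one_{\bS} \exp\bigg[ -\frac{\delta\F}{\delta\mu}(\bmu) - \bze - \int_\T \frac{\delta\Psi_t}{\delta\mu}(\bmu) \, \bla(\d t) \bigg],
\end{equation}
where $\bS$ is a measurable set, $\bze$ lies in the closed linear span of the $\zeta_s$, and $\bla$ is a positive measure carried by the active constraints. This covers, for example, Schr\"odinger bridges whose marginal laws are constrained at all times. The purpose of this note is to give a simpler proof of this theorem. The conditional large deviation principle of \cite{CCR} is logically independent of it and is not discussed here.

For $\F \equiv 0$ and $\T = \emptyset$, the result is due to Csisz\'ar \cite[Theorem 3.1]{Csi75}. Entropic projections onto convex sets are studied by duality in \cite{BD,Leo}, and \cite{Tab} treats infinitely many linear inequalities with a measure as dual variable. For related control problems with constraints in law, we refer to \cite{Dau,CC}. A second proof of \eqref{eq:intro} is given in \cite[Appendix B]{CCR} for linear $\Psi_t$ and $\S = \emptyset$. The only earlier proof of the general case that we know of is the one in \cite[Section 4.2]{CCR}.

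\subsection{One multiplier at a time}\label{ss:method}

The proof in \cite{CCR} looks for $\bze$ and $\bla$ simultaneously. After linearising the whole problem, entropy included, it shows that the derivative of $\I$ lies in the closure of a cone generated by both families of constraints and by the non-negative bounded continuous functions. The closure is taken in $L^1(\bmu) \cap L^1(\tilde\mu)$, where $\tilde\mu$ comes from the qualification condition, so the dual of this intersection is needed. The multipliers must then be recovered from an approximating sequence in the cone. This requires discarding the non-negative part, bounding the masses of discrete multipliers, extracting a limit by Prokhorov's theorem, and passing to the limit in each term.

We avoid these operations by constructing $\bla$ first, \emph{before differentiating the entropy}. The equality constraints are kept in the domain of the problem, which only needs to be convex. The linearised inequality constraints take values in $C(\T)$, whose positive cone has non-empty interior. The set to be separated is therefore open, and the separating form directly gives the measure $\bla$. As a result, $\bmu$ minimises
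\[ \mu \mapsto H(\mu|\nu) + \int_E V \, \d\mu, \qquad V := \frac{\delta\F}{\delta\mu}(\bmu) + \int_\T \frac{\delta\Psi_t}{\delta\mu}(\bmu) \, \bla(\d t), \]
over the domain of $\I$ under the equality constraints alone. We then read \eqref{eq:intro} as the \emph{definition} of $\bze$, and the competitors $(1 \pm h)\bmu$ show that $\bze$ lies in the closed span.

None of the ingredients is new. We linearise $\Psi_t$ as in \cite[Section 4.2]{CCR}, and $\F$ as in \cite[Appendix B]{CCR}. The separation is the standard proof of the multiplier rule under Slater's condition, see \cite{FGH} and \cite[Sections 8.3 and 9.4]{Lue}. The treatment of the equality constraints is that of \cite[Lemma 2.1, Theorems 2.2 and 3.1]{Csi75}, with a potential added. Our contribution is to observe that, in this order, these arguments prove the whole theorem. All of them are written out below. Beyond basic integration theory, we quote only the Hahn--Banach and Riesz theorems.

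\subsection{Outline}

Section \ref{s:results} describes the setting and states the theorem, followed by a consequence for convex problems. Section \ref{s:proofs} contains the proofs. Appendix \ref{app} states the textbook results that we use.

\subsection{Notations}

\begin{itemize}
\item $\ps(E)$ is the set of probability measures on a measurable space $E$, and $\langle \mu, f \rangle := \int_E f \, \d\mu$.
\item $H(\mu|\nu) := \langle \mu, \log \frac{\d\mu}{\d\nu} \rangle$ if $\mu \ll \nu$, and $H(\mu|\nu) := +\infty$ otherwise. This is a convex function of $\mu$.
\item For a compact metric space $\T$, $C(\T)$ is the space of real continuous functions with the uniform norm, and $\M_+(\T)$ is the set of finite positive Borel (hence Radon) measures.
\item Inequalities between functions, strict or not, are meant at every point.
\end{itemize}

\section{Abstract setting and main result}\label{s:results}

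\subsection{Global setting}

We fix a measurable space $E$, a measure $\nu \in \ps(E)$ and a measurable $\phi : E \to \R_+$, and we write $\ps_\phi(E) := \{ \mu \in \ps(E), \ \langle \mu, \phi \rangle < +\infty \}$. Given $\F : \ps_\phi(E) \to (-\infty,+\infty]$, we set
\[ \I(\mu) := H(\mu|\nu) + \F(\mu), \qquad \Dom := \{ \mu \in \ps_\phi(E), \ \I(\mu) < +\infty \}. \]
Let $(\zeta_s)_{s \in \S}$ be any family of measurable functions on $E$, each bounded in absolute value by some multiple of $1 + \phi$. Let $(\Psi_t)_{t \in \T}$ be a family of functions $\ps_\phi(E) \to \R$, indexed by a compact metric space. Either index set may be empty. With
\[ \Aeq := \{ \mu \in \ps_\phi(E), \ \forall s \in \S, \ \langle \mu, \zeta_s \rangle = 0 \}, \qquad \Ain := \{ \mu \in \ps_\phi(E), \ \forall t \in \T, \ \Psi_t(\mu) \leq 0 \}, \]
the problem under study is
\begin{equation}\label{eq:pb}
\inf_{\mu \in \Dom \cap \Aeq \cap \Ain} \I(\mu).
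\end{equation}

\begin{definition}[Linear functional derivative]\label{def:diff}
Let $\mathcal{C} \subset \ps(E)$ be convex and let $\bmu \in \mathcal{C}$. A \emph{derivative} of $F : \mathcal{C} \to \R$ at $\bmu$ along $\mathcal{C}$ is a measurable function $\frac{\delta F}{\delta\mu}(\bmu) : E \to \R$ which, for each $\mu \in \mathcal{C}$, is $\mu$-integrable and satisfies
\begin{equation}\label{eq:diff}
\lim_{\eps \downarrow 0} \frac{F((1-\eps)\bmu + \eps\mu) - F(\bmu)}{\eps} = \Big\langle \mu, \frac{\delta F}{\delta\mu}(\bmu) \Big\rangle.
\end{equation}
Taking $\mu = \bmu$ gives $\langle \bmu, \frac{\delta F}{\delta\mu}(\bmu) \rangle = 0$, which is the normalisation used in \cite{CCR}.
\end{definition}

\subsection{Gibbs density for minimisers}\label{ss:gibbs}

The following conditions concern a given minimiser $\bmu$ of \eqref{eq:pb}.

\begin{assumption}[Interaction term]\label{a:F}
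$\Dom$ is convex and $\F$ has a derivative at $\bmu$ along $\Dom$.
\end{assumption}

\begin{assumption}[Inequality constraints]\label{a:Psi}
$\phantom{a}$
\begin{enumerate}[label=(\roman*),ref=\roman*]
\item\label{a:unif} Each $\Psi_t$ has a derivative at $\bmu$ along $\ps_\phi(E)$, and for each $\mu \in \ps_\phi(E)$ the limit \eqref{eq:diff} is uniform in $t \in \T$.
\item\label{a:cont} The maps $t \mapsto \Psi_t(\bmu)$ and $t \mapsto \frac{\delta\Psi_t}{\delta\mu}(\bmu,x)$, for $x \in E$, are continuous.
\item\label{a:dom} For some constant $D$, we have $|\frac{\delta\Psi_t}{\delta\mu}(\bmu,x)| \leq D[1+\phi(x)]$ on $\T \times E$.
\item\label{a:qual} For some $\tilde\mu \in \Dom \cap \Aeq$ and $\tilde\eps > 0$, we have $\Psi_t(\bmu) + \tilde\eps \langle \tilde\mu, \frac{\delta\Psi_t}{\delta\mu}(\bmu) \rangle < 0$ for all $t \in \T$.
\end{enumerate}
\end{assumption}

\begin{assumption}[Bounded densities]\label{a:bdd}
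If $\mu \in \ps(E)$ and $\mu \leq C\bmu$ for some constant $C$, then $\mu \in \Dom$.
\end{assumption}

\begin{theorem}[Gibbs density for minimisers, after \cite{CCR}]\label{thm:main}
Let $\bmu$ be a minimiser of \eqref{eq:pb} at which \ref{a:F}-\ref{a:Psi}-\ref{a:bdd} hold.
\begin{enumerate}
\item\label{it:ac} Every $\mu \in \Dom \cap \Aeq$ satisfies $\mu \ll \bmu$.
\item\label{it:gibbs} There are $\bla \in \M_+(\T)$, $\bze \in L^1(\bmu)$ and a measurable set $\bS$ with $\bmu(\bS) = 1$, such that
\begin{equation}\label{eq:gibbs}
\frac{\d\bmu}{\d\nu}(x) = \frac{1}{\bZ} \one_{\bS}(x) \exp\bigg[ -\frac{\delta\F}{\delta\mu}(\bmu,x) - \bze(x) - \int_\T \frac{\delta\Psi_t}{\delta\mu}(\bmu,x) \, \bla(\d t) \bigg],
\end{equation}
with a normalising constant $\bZ \in (0,+\infty)$.
\item\label{it:span} $\bze$ lies in the $L^1(\bmu)$-closure of $\mathrm{Span}(\zeta_s, s \in \S)$, $\langle \bmu, \bze \rangle = 0$, and
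\begin{equation}\label{eq:slack}
\Psi_t(\bmu) = 0 \quad \text{for $\bla$-a.e. } t \in \T.
\end{equation}
\item\label{it:var} Every $\mu \in \Dom \cap \Aeq$ satisfies $\bze \in L^1(\mu)$ and $\langle \mu, \bze \rangle \leq 0$.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{ss:proof}.

\begin{rem}[Comparison with the original statement]
Items \ref{it:ac}--\ref{it:span} are the conclusions of the theorem in \cite[Section 2.3]{CCR}, while item \ref{it:var} is a by-product of the proof. The hypotheses there include \ref{a:F}-\ref{a:Psi}-\ref{a:bdd}. They also ask that $E$ be Polish, that $\phi$ and the $\zeta_s$ be continuous, that $\I$ and the $\Psi_t$ be lower semi-continuous, that $\phi$ have all exponential moments under $\nu$, and that \ref{a:bdd} hold for $\tilde\mu$ as well. Once a minimiser is given, we use none of these further conditions.
\end{rem}

\begin{rem}[Mass of the multiplier]
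Suppose that $\T \neq \emptyset$, and let $-\eta < 0$ be the maximum over $t$ of the expression in \ref{a:Psi}-\eqref{a:qual}. By \eqref{eq:slack}, $\langle \tilde\mu, \frac{\delta\Psi_t}{\delta\mu}(\bmu) \rangle \leq -\eta/\tilde\eps$ for $\bla$-a.e. $t$. Inequality \eqref{eq:var} below, with $\mu = \tilde\mu$, then gives
\[ \bla(\T) \leq \frac{\tilde\eps}{\eta} \bigg[ \Big\langle \tilde\mu, \log\frac{\d\bmu}{\d\nu} + \frac{\delta\F}{\delta\mu}(\bmu) \Big\rangle - H(\bmu|\nu) \bigg]. \]
This is the bound that \cite{CCR} extracts from its proof for use in its stability results.
\end{rem}

\subsection{Stability in the convex case}\label{ss:convex}

\begin{corollary}[Relaxed constraints]\label{cor:stab}
In the setting of Theorem \ref{thm:main}, suppose that $\F$ and the $\Psi_t$ are convex. If $\eps \geq 0$ and $\mu \in \Dom \cap \Aeq$ satisfies $\Psi_t(\mu) \leq \eps$ for all $t \in \T$, then
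\[ H(\mu|\bmu) \leq \I(\mu) - \I(\bmu) + \eps \bla(\T). \]
\end{corollary}

In particular, relaxing the inequality constraints by $\eps$ lowers the value of \eqref{eq:pb} by at most $\eps\bla(\T)$. A linear bound of this kind is obtained in \cite[Section 2.4]{CCR} under additional conditions, among which the equivalence of the relaxed minimisers with $\nu$. Corollary \ref{cor:stab} is proved in Section~\ref{ss:proofcor}.

\section{Proofs of the results of Section \ref{s:results}}\label{s:proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:proof}

We abbreviate $f := \frac{\delta\F}{\delta\mu}(\bmu)$, $g_t := \frac{\delta\Psi_t}{\delta\mu}(\bmu)$ and $\bH := H(\bmu|\nu)$. The set $\K := \Dom \cap \Aeq$ is convex by \ref{a:F}. For $\mu \in \K$ and $\eps \in (0,1]$, we write $\mu_\eps := (1-\eps)\bmu + \eps\mu \in \K$, and
\[ J(\mu) := H(\mu|\nu) - \bH + \langle \mu, f \rangle, \qquad G_\mu(t) := \tilde\eps^{-1} \Psi_t(\bmu) + \langle \mu, g_t \rangle. \]
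On $\K$, the function $J$ is finite and convex, and $\mu \mapsto G_\mu$ is affine. By \ref{a:Psi}-(\ref{a:cont},\ref{a:dom}) and dominated convergence, $G_\mu \in C(\T)$.

\medskip

\noindent\emph{\textbf{Step 1.} Linearisation.}
We claim that, for $\mu \in \K$,
\begin{equation}\label{eq:lin}
G_\mu < 0 \quad \Longrightarrow \quad J(\mu) \geq 0.
\end{equation}
Since $\Psi_t(\bmu) \leq 0$, \ref{a:Psi}-\eqref{a:unif} gives, for $\eps \leq \tilde\eps$,
\[ \eps^{-1} \Psi_t(\mu_\eps) = \eps^{-1} \Psi_t(\bmu) + \langle \mu, g_t \rangle + o(1) \leq G_\mu(t) + o(1), \]
uniformly in $t$ as $\eps \downarrow 0$. If $G_\mu < 0$, then $G_\mu$ is bounded away from $0$ on the compact set $\T$, so $\mu_\eps \in \Ain$ for small $\eps$. The minimality of $\bmu$ and the convexity of $H$ now yield
\[ 0 \leq \frac{\I(\mu_\eps) - \I(\bmu)}{\eps} \leq H(\mu|\nu) - \bH + \frac{\F(\mu_\eps) - \F(\bmu)}{\eps} \xrightarrow[\eps \downarrow 0]{} J(\mu). \]

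\medskip

\noindent\emph{\textbf{Step 2.} Multiplier of the inequality constraints.}
The set
\[ U := \bigcup_{\mu \in \K} \big\{ (r,u) \in \R \times C(\T), \ r > J(\mu), \ u > G_\mu \big\} \]
is non-empty, open because $\T$ is compact, and convex because $J$ is convex and $G$ is affine. By \eqref{eq:lin}, it does not contain $(0,0)$. Hence some continuous linear form $\ell$ is strictly positive on $U$, by Theorem \ref{thm:HB}-\eqref{hb:sep}. If $r \geq 0$ and $u \geq 0$, adding any positive multiple of $(r,u)$ maps $U$ into itself, so $\ell(r,u) \geq 0$. By Theorem \ref{thm:Riesz}-\eqref{r:C},
\[ \ell(r,u) = a r + \int_\T u \, \d\bla, \qquad \text{with } a \geq 0 \text{ and } \bla \in \M_+(\T). \]
The qualification \ref{a:Psi}-\eqref{a:qual} means that $G_{\tilde\mu} < 0$. Thus $(J(\tilde\mu)+1, 0) \in U$, which rules out $a = 0$, and we normalise $a = 1$. As $(J(\mu),G_\mu)$ lies in the closure of $U$,
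\begin{equation}\label{eq:lagr}
\forall \mu \in \K, \qquad J(\mu) + \int_\T G_\mu \, \d\bla \geq 0.
\end{equation}
For $\mu = \bmu$, this says that $\int_\T \Psi_t(\bmu) \bla(\d t) \geq 0$. Since $\Psi_t(\bmu) \leq 0$, the slackness condition \eqref{eq:slack} follows.

Set $V := f + \int_\T g_t \, \bla(\d t)$. The map $(t,x) \mapsto g_t(x)$ is continuous in $t$ and measurable in $x$, hence jointly measurable. By \ref{a:Psi}-\eqref{a:dom} and Fubini's theorem, $V$ is finite, $V \in L^1(\mu)$ for all $\mu \in \K$, and $\langle \bmu, V \rangle = 0$. In view of \eqref{eq:slack}, inequality \eqref{eq:lagr} becomes
\begin{equation}\label{eq:red}
\forall \mu \in \K, \qquad H(\mu|\nu) - \bH + \langle \mu, V \rangle \geq 0.
\end{equation}

\medskip

\noindent\emph{\textbf{Step 3.} Absolute continuity and Gibbs form.}
Fix a density $\rho : E \to \R_+$ of $\bmu$ w.r.t. $\nu$, and let $\bS := \{\rho > 0\}$, so that $\bmu(\bS) = 1$. Let $\mu \in \K$ have density $q$ w.r.t. $\nu$. With $\theta(z) := z \log z$ and $\theta(0) := 0$, consider
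\[ Q_\eps := \eps^{-1} \big[ \theta(\rho + \eps(q - \rho)) - \theta(\rho) \big]. \]
Inequality \eqref{eq:red} for $\mu_\eps$ reads $\langle \nu, Q_\eps \rangle \geq -\langle \mu, V \rangle$. Since $\theta$ is convex, $Q_\eps$ decreases as $\eps \downarrow 0$, from $Q_1 = \theta(q) - \theta(\rho) \in L^1(\nu)$ to
\[ Q_0 = \begin{cases} (q - \rho)(1 + \log\rho) & \text{if } \rho > 0, \\ -\infty & \text{if } \rho = 0 < q, \\ 0 & \text{if } \rho = 0 = q. \end{cases} \]
By monotone convergence, $Q_0 \in L^1(\nu)$ and $\langle \nu, Q_0 \rangle \geq -\langle \mu, V \rangle$. In particular $\nu(\rho = 0 < q) = 0$, which is item \ref{it:ac}. As $q$, $\rho$ and $\theta(\rho)$ are $\nu$-integrable, we also get that $\log\rho \in L^1(\mu)$ and
\begin{equation}\label{eq:var}
\langle \mu, \log\rho \rangle - \bH + \langle \mu, V \rangle \geq 0.
\end{equation}
We now define
\[ \bze := \bH - \log\rho - V \ \text{ on } \bS, \qquad \bze := 0 \ \text{ elsewhere}. \]
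Then \eqref{eq:var} is item \ref{it:var}. Moreover, $\bze \in L^1(\bmu)$ and $\langle \bmu, \bze \rangle = -\langle \bmu, V \rangle = 0$. Finally $\rho = e^{\bH} \one_{\bS} \, e^{-V - \bze}$, which is item \ref{it:gibbs} with $\bZ = e^{-\bH}$.

\medskip

\noindent\emph{\textbf{Step 4.} Multiplier of the equality constraints.}
It remains to place $\bze$ in the closed span of the $\zeta_s$. Let $h$ be a bounded measurable function with $\langle \bmu, h\zeta_s \rangle = 0$ for all $s \in \S$. By Theorems \ref{thm:HB}-\eqref{hb:span} and \ref{thm:Riesz}-\eqref{r:L}, it suffices to show that $\langle \bmu, h\bze \rangle = 0$.

Since $\bze$ and the $\zeta_s$ are centred under $\bmu$, we may subtract a constant from $h$ and rescale it, so that $\langle \bmu, h \rangle = 0$ and $|h| \leq 1$. The two probability measures $(1 \pm h)\bmu$ then belong to $\Dom$ by \ref{a:bdd}, and to $\Aeq$ by the choice of $h$. Applying item \ref{it:var} to them gives $\pm \langle \bmu, h\bze \rangle \leq 0$. This completes the proof of item \ref{it:span}, and of the theorem. \qed

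\subsection{Proof of Corollary \ref{cor:stab}}\label{ss:proofcor}

By convexity, $\langle \mu, f \rangle \leq \F(\mu) - \F(\bmu)$ and $\langle \mu, g_t \rangle \leq \Psi_t(\mu) - \Psi_t(\bmu)$. By \eqref{eq:slack}, the last quantity is at most $\eps$ for $\bla$-a.e. $t$. Since $\mu \ll \bmu$ and $\log\rho \in L^1(\mu)$, \eqref{eq:var} gives
\[ H(\mu|\bmu) = H(\mu|\nu) - \langle \mu, \log\rho \rangle \leq H(\mu|\nu) - \bH + \langle \mu, V \rangle \leq \I(\mu) - \I(\bmu) + \eps\bla(\T), \]
as claimed. \qed

\appendix

\section{Tools from functional analysis}\label{app}

\begin{theorem}[Hahn--Banach, {\cite[Theorems 3.4 and 3.5]{RudFA}}]\label{thm:HB}
Let $X$ be a real normed space.
\begin{enumerate}[label=(\roman*),ref=\roman*]
\item\label{hb:sep} If $U \subset X$ is non-empty, open and convex, and $0 \notin U$, then some continuous linear form is strictly positive on $U$.
\item\label{hb:span} A vector $x \in X$ lies in the closure of a subspace $Y$ if every continuous linear form that vanishes on $Y$ vanishes at $x$.
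\end{enumerate}
\end{theorem}

\begin{theorem}[Riesz, {\cite[Theorems 2.14 and 6.16]{RudRCA}}]\label{thm:Riesz}
$\phantom{a}$
\begin{enumerate}[label=(\roman*),ref=\roman*]
\item\label{r:C} If $\T$ is a compact metric space, a linear form on $C(\T)$ that is non-negative on non-negative functions is the integral against some $\lambda \in \M_+(\T)$.
\item\label{r:L} If $\mu$ is a probability measure, every continuous linear form on $L^1(\mu)$ is given by $\xi \mapsto \langle \mu, h\xi \rangle$ for some bounded measurable $h$.
\end{enumerate}
\end{theorem}

\begin{thebibliography}{CCR24}
\addcontentsline{toc}{section}{References}

\bibitem[BD95]{BD} B. Bhattacharya and R. L. Dykstra. A general duality approach to $I$-projections. \emph{J. Statist. Plann. Inference} 47 (1995), 203--216.

\bibitem[CC24]{CC} L.-P. Chaintron and G. Conforti. Regularity and stability for the Gibbs conditioning principle on path space via McKean-Vlasov control. arXiv:2410.23016 (2024).

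\bibitem[CCR24]{CCR} L.-P. Chaintron, G. Conforti and J. Reygner. Gibbs principle with infinitely many constraints: optimality conditions and stability. arXiv:2410.20858 (2024).

\bibitem[Csi75]{Csi75} I. Csisz\'ar. $I$-divergence geometry of probability distributions and minimization problems. \emph{Ann. Probab.} 3 (1975), 146--158.

\bibitem[Csi84]{Csi84} I. Csisz\'ar. Sanov property, generalized $I$-projection and a conditional limit theorem. \emph{Ann. Probab.} 12 (1984), 768--793.

\bibitem[Dau21]{Dau} S. Daudin. Optimal control of the Fokker-Planck equation under state constraints in the Wasserstein space. arXiv:2109.14978 (2021).

\bibitem[DZ98]{DZ} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}. 2nd ed., Springer, 1998.

\bibitem[FGH57]{FGH} K. Fan, I. Glicksberg and A. J. Hoffman. Systems of inequalities involving convex functions. \emph{Proc. Amer. Math. Soc.} 8 (1957), 617--622.

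\bibitem[L\'eo07]{Leo} C. L\'eonard. Entropic projections and dominating points. arXiv:0711.0206 (2007).

\bibitem[Lue69]{Lue} D. G. Luenberger. \emph{Optimization by Vector Space Methods}. Wiley, 1969.

\bibitem[Rud87]{RudRCA} W. Rudin. \emph{Real and Complex Analysis}. 3rd ed., McGraw-Hill, 1987.

\bibitem[Rud91]{RudFA} W. Rudin. \emph{Functional Analysis}. 2nd ed., McGraw-Hill, 1991.

\bibitem[Tab21]{Tab} R. V. Tabri. The information projection in moment inequality models: existence, dual representation, and approximation. arXiv:2107.07140 (2021).

\end{thebibliography}

\end{document}
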